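\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\lER}{\ell_{\mathrm{ER}}}
\newcommand{\lb}{\bar\ell}

\title{Random graphs on surfaces of arbitrary genus:\\ enumeration and phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the uniform random graph with $n$ vertices, $m$ edges and orientable genus at most $g$, where $g$ is an arbitrary function of $n$. Its giant component was understood for fixed $g$, and for $g$ so large that the constraint is void. We determine the order of the giant component and the excess of the graph between these two extremes, by a single formula. At $m=n/2+s$, the giant component interpolates between the planar value $2s$ and the Erd\H{o}s--R\'enyi value $4s$ along an explicit cubic curve. The second phase transition of planar graphs stays at $m=n+O(n^{3/5})$ exactly when $g=O(n^{3/5})$. For larger genus it moves to $m\approx n+2g$ and becomes abrupt. The main input is the enumeration, up to a subexponential factor, of cubic graphs whose genus grows with their size.
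\end{abstract}

A graph with many independent cycles fits on a surface only if the surface has many handles or the cycles are short. Cycles in a sparse random graph tend to be long, so a bound on the genus is a real constraint, and it changes the way in which components grow. Chapter~6 of Fang's thesis \cite{Fang} counts cubic graphs on a fixed surface in order to study this effect. In this paper we let the surface grow with the graph, at any rate, and we carry out both the enumeration and the study of the giant component.

\section{From fixed genus to arbitrary genus}

\subsection{The two known ends}

Let $\cG(m)$ be the set of simple graphs on $\{1,\dots,n\}$ with $m$ edges that embed in the orientable surface of genus $g$, and let $G$ be uniform in $\cG(m)$. The \emph{excess} of a connected graph is its number of edges minus its number of vertices. A component is \emph{complex} if its excess is positive. We denote by $\ex(G)$ the total excess of the complex components, and by $L_1$ the order of the largest component. Throughout,
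\[ m=\frac n2+s=n+t. \]
We write $a\ll b$ for $a=o(b)$ and $a\asymp b$ for $a=\Theta(b)$. Asymptotic relations for random variables hold in probability, and ``a.a.s.'' means with probability tending to $1$.

When $s\le Cn^{2/3}$, the Erd\H{o}s--R\'enyi graph $G(n,m)$ is planar with probability bounded away from zero \cite{JKLP}, so its a.a.s.\ properties hold in every genus. The models part ways for $n^{2/3}\ll s\ll n$. There $G(n,m)$ has $L_1\sim4s$, while Kang and {\L}uczak \cite{KL} found $L_1\sim2s$ for planar graphs. They also discovered a second phase transition at $t=O(n^{3/5})$. The number of vertices outside the giant component is about $2|t|$ before it, and of order $(n/t)^{3/2}$ after it.

Cubic graphs of fixed genus were counted by Fang, Kang, Mo{\ss}hammer and Spr\"ussel \cite{Fang,FKMS}, along the lines of \cite{BG,CFGMN}. With this count, Kang, Mo{\ss}hammer and Spr\"ussel \cite{KMS} extended the planar picture to every fixed $g$; see the survey \cite{Kang}. They asked what happens when $g$ grows with $n$, and in particular for which $g(n)$ there are still two phase transitions.

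At the other end, Dowden, Kang and Krivelevich \cite{DKK} showed that the genus of a sparse supercritical $G(n,m)$ is about half its excess. Above this value the constraint has no effect. McDiarmid and Saller \cite{MS} study growing genus without fixing $m$, a model in which the graph has at least $n$ edges and is nearly connected. To our knowledge, the order of the giant component was not known between the two ends.

\subsection{Main results}

We start with the enumeration. A cubic multigraph of excess $\ell$ has $2\ell$ vertices and $3\ell$ edges. Let $\kappa(\ell,g)$ be the sum of $1/|\Aut K|$ over all such multigraphs $K$ of genus at most $g$, connected or not, where automorphisms act on half-edges. Then $(2\ell)!\,\kappa(\ell,g)$ is the number of labelled cubic multigraphs weighted by compensation factors, as in \cite{Fang}. For $0<h\le1/4$, put $D=1+2h-\frac{19}4h^2+2h^3$ and
\begin{equation}\label{eq:gamma}
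\gamma=\frac{D^{3/2}}{h(1-h)^3},\qquad
\theta=\frac{4-4h+2h^2-h^3}{8(1-h)D}\left(1+8h-\frac{12h\artanh\sqrt{1-4h}}{\sqrt{1-4h}}\right).
\end{equation}
We will see that this defines a continuous increasing function $\gamma(\theta)$ on $[0,1/2)$, going from $\gamma(0)=79^{3/2}/54$ to infinity. We set $\gamma(\theta)=\infty$ for $\theta\ge1/2$.

\begin{thm}[Cubic graphs of growing genus]\label{thm:cubic}
If $\ell\to\infty$ and $g/\ell\to\theta<1/2$, then
\[ \kappa(\ell,g)=\Bigl(\frac{12g}e\Bigr)^{2g}\exp\left(\int_{2g}^{\ell}\log\gamma(g/j)\,dj+o(\ell)\right)
\qquad\text{and}\qquad \frac{\kappa(\ell+1,g)}{\kappa(\ell,g)}\to\gamma(\theta). \]
\end{thm}

The range $\ell\le2g-1$ needs no theorem. A connected graph of excess $\ell$ has genus at most $(\ell+1)/2$, and almost all cubic multigraphs are connected, so in this range
\begin{equation}\label{eq:free}
\kappa(\ell,g)\sim\kappa(\ell,\infty)=\frac{(6\ell)!}{288^\ell(3\ell)!\,(2\ell)!}=\Bigl(\frac{3\ell}{2e}\Bigr)^{\ell}\ell^{O(1)} .
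\end{equation}

We now describe the phase diagram. For $0<\tau<1$, let $\tau^*>1$ be the conjugate value, defined by $\tau^*e^{-\tau^*}=\tau e^{-\tau}$, and put
\begin{equation}\label{eq:param}
\psi=\frac{\tau+\tau^*}2-1,\qquad u=\frac{2m-\tau n}{\tau^*},\qquad w=n-u,\qquad \ell=\psi u .
\end{equation}
Think of a graph whose small components have $w$ vertices and mean degree $\tau$, and whose giant component has $u$ vertices and excess $\ell$. As $\tau$ decreases from $1$ to $0$, the value $\ell$ increases from $0$ to $m$, so we regard $\tau,u,w$ as functions of $\ell$. The Erd\H{o}s--R\'enyi graph corresponds to $\tau^*=2m/n$. We call $\lER$ the resulting value of $\ell$, and we define
\begin{equation}\label{eq:lbar}
\lb=\min\Bigl(\lER,\ \inf\bigl\{\ell>\max(t,0)\,:\,\gamma(g/\ell)\le w\,(1-\tau)^3\bigr\}\Bigr).
\end{equation}
Let $\bar u$ and $\bar w$ be the values of $u$ and $w$ at $\lb$.

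\begin{thm}[Phase diagram]\label{thm:main}
Let $g=g(n)\ge0$ be arbitrary. Suppose that $s\gg n^{2/3}$, $m=O(n)$ and $m\le2n+2g$. Then
\[ \ex(G)\sim\lb,\qquad L_1\sim\bar u,\qquad n-L_1=\bar w+o(\bar w+\lb). \]
\end{thm}

After the second transition, $\bar w$ is much smaller than $\lb$, and the last estimate can be sharpened.

\begin{thm}[After the second transition]\label{thm:after}
If $n^{3/5}\ll t\ll n$ and $g/t\to\theta<1/2$, then
\[ n-L_1\sim\gamma(\theta)\Bigl(\frac n{3t}\Bigr)^{3/2}. \]
\end{thm}

Here is what these formulas say in the three classical ranges of $m$.

\begin{coro}\label{coro:regimes}
Assume the hypotheses of Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(i)] Let $s\ll n$ and $gn^2/s^3\to\alpha\in[0,\infty]$. Then $L_1\sim\beta s$, where $\beta\in[2,4]$ solves
\[ \beta(\beta-2)^2=\min(6\alpha,16). \]
\item[(ii)] Let $2m/n\to\mu>1$ and $g/n\to\alpha<\infty$. Then $L_1\sim n\min\bigl(1,(\mu-\tau)/\tau^*\bigr)$, where $\tau$ is the largest number in $(0,1]$ that satisfies $\tau^*=\mu$ or $(\mu-\tau)\psi=2\alpha\tau^*$. In particular, $L_1\sim n$ if and only if $\mu\ge2+4\alpha$.
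\item[(iii)] Let $|t|\ll n$. If $g\ll n^{3/5}$, then $n-L_1$ has the same asymptotics as for planar graphs. If $g=O(n^{3/5})$ and $|t|=O(n^{3/5})$, then $n-L_1\asymp n^{3/5}$. If $n^{3/5}\ll g\ll n$, then for every fixed $\delta>0$,
\[ n-L_1\sim\begin{cases}2(2g-t)&\text{if }t\le(2-\delta)g,\\ \gamma(g/t)\,(n/3t)^{3/2}&\text{if }t\ge(2+\delta)g.\end{cases} \]
\end{enumerate}
\end{coro}

This answers the question of \cite{KMS}. For $n^{3/5}\ll g\ll n$, nothing happens at $m=n$. The number of vertices outside the giant component drops from order $g$ to order $(n/g)^{3/2}$ when $t/g$ crosses $2$. Both transitions persist even for linear genus. The second one disappears only when $g$ is comparable to $m/2$ for all the values of $m$ considered.

\subsection{Plan of the proof}

Section~\ref{sec:cubic} proves Theorem~\ref{thm:cubic}. As in \cite{Fang}, we pass from triangulations to cubic graphs through a class of graphs with a unique embedding. In large genus a typical triangulation is not in the class we use, and we bring it there by surgeries of negligible cost. Section~\ref{sec:sparse} counts sparse graphs with a given excess, and Section~\ref{sec:excess} finds the excess that dominates. These estimates only have exponential precision. In Section~\ref{sec:bridges} we recover finer information by adding and removing bridges.

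The letter $C$ denotes constants that may change from line to line. We pass to subsequences freely, so that all ratios under consideration have limits in $[0,\infty]$. We use without mention that genus is additive over components and blocks \cite{BHKY}.

\section{Counting cubic graphs with triangulations of high genus}\label{sec:cubic}

\subsection{Cores and networks}

Let $N(\ell,g)$ be the number of rooted triangulations of genus $g$ with $2\ell$ faces, loops and multiple edges allowed. For $0<h\le1/4$, put
\[ z=\frac h{(1+8h)^{3/2}},\qquad \vartheta=\frac12-\frac{6h\artanh\sqrt{1-4h}}{(1+8h)\sqrt{1-4h}} . \]
This defines a decreasing function $z(\vartheta)$ on $[0,1/2)$. We rely on the following results.

\begin{thm}[Budzinski and Louf \cite{BL}]\label{thm:BL}
As $\ell\to\infty$, uniformly in $g$,
\[ N(\ell,g)=\Bigl(\frac{12g}e\Bigr)^{2g}\exp\left(-\int_{2g}^\ell\log z(g/j)\,dj+o(\ell)\right). \]
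Moreover, if $g/\ell\to\vartheta<1/2$, then a uniform such triangulation converges locally to a one-ended planar triangulation with finite degrees.
\end{thm}

Fix $h<1/4$. Let $M_g(z)=\sum_\ell N(\ell,g)z^\ell/(6\ell)$ be the series of unrooted triangulations weighted by $1/|\Aut|$. The first statement gives, as $g\to\infty$,
\begin{equation}\label{eq:M}
M_g(z)=\Bigl(\frac{12g}e\Bigr)^{2g}e^{gP+o(g)},\qquad P=\max_{r\ge2}\left(r\log z-\int_2^r\log z(1/r')\,dr'\right).
\end{equation}
The maximum is at $r=1/\vartheta$. Hence $dP/d\log z=1/\vartheta$, and $P-2\log z\to0$ as $h\to0$.

A triangulation of positive genus has a \emph{core}, obtained by collapsing every maximal disc with boundary of length $2$ to an edge. Cores are the triangulations without contractible loops or contractible double edges. Conversely, each edge of a core may be replaced by any triangulation of the $2$-gon, and these have series $(1-h)\sqrt{1+8h}$ \cite{Krikun}. The series $R_g$ of cores therefore satisfies
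\begin{equation}\label{eq:core}
R_g(y)=M_g(z),\qquad y=z\bigl((1-h)\sqrt{1+8h}\bigr)^3=h(1-h)^3 .
\end{equation}

The counterpart of a $2$-gon for graphs is a \emph{network}. It is either a bare edge, or a connected cubic multigraph with two ordered dangling half-edges that stays planar when these are joined. Let $d$ be the series of networks, with weight $v$ per pair of vertices. We use the standard decomposition of cubic planar graphs, see \cite{KL} and \cite[Chapter~6]{Fang}. It reads
\[ 1-\frac1d=Q+\frac{vd^2}2+\frac{h(1-2h)-vd^3}{2d},\qquad Q=\frac{vd+Q^2}2,\qquad vd^3=h(1-h)^3 . \]
The three terms on the right of the first equation count the networks that are not series compositions: a vertex with a pendant piece, two networks in parallel, and a $3$-connected graph with networks on its edges. Since $Q=1-\sqrt{1-vd}$, we find $d\sqrt{1-vd}=1+h/2-h^2$. Thus $d^2=D$ and $v=1/\gamma$. From now on $z$, $y=vd^3$ and $v$ correspond to the same value of $h$. Differentiation gives
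\begin{equation}\label{eq:dlog}
\frac{d\log z}{d\log h}=\frac{1-4h}{1+8h},\qquad
\frac{d\log v}{d\log h}=\frac{(1-4h)(4-4h+2h^2-h^3)}{4(1-h)D},\qquad\text{so}\quad \frac{dP}{d\log v}=\frac1\theta ,
\end{equation}
with $\theta$ as in \eqref{eq:gamma}.

\subsection{Surgeries towards a unique embedding}

\begin{prop}\label{prop:series}
For fixed $h<1/4$ and $g\to\infty$, we have
\[ K_g(v):=\sum_\ell\kappa(\ell,g)v^\ell=\Bigl(\frac{12g}e\Bigr)^{2g}e^{gP+o(g)}. \]
\end{prop}

\begin{proof}
All weights $1/|\Aut|$ below can be turned into plain counts by labelling half-edges.

\emph{Upper bound.} Embed a connected cubic multigraph of genus $i\ge1$ in the surface of genus $i$, and take the core of the dual triangulation. The graph is the dual of this core with a network on each edge. So, for any $\eta>0$, these graphs have total weight at most
\[ R_i(vd^3)=M_i(z)\le C_\eta(12i/e)^{2i}e^{i(P+\eta)}. \]
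Planar components contribute a constant factor. Graphs with $j$ non-planar components and total genus $g'$ thus have weight at most
\[ C\,\frac{C_\eta^j}{j!}\binom{g'-1}{j-1}\Bigl(\frac{12g'}e\Bigr)^{2g'}e^{g'(P+\eta)} . \]
The factors that depend on $j$ sum to $e^{O(\sqrt{g'})}$. Summing over $g'\le g$ gives the upper bound.

\emph{Lower bound.} Fix $\delta>0$ and let $\ell=\lfloor g/\vartheta\rfloor$, so that $N(\ell,g)z^\ell=M_g(z)e^{-o(g)}$. In a one-ended planar map, every cycle has a finite side. By local convergence, there is thus a constant $L\ge4$ such that at least half of our triangulations have the following two properties.
\begin{itemize}
\item The vertices of degree larger than $L$ have total degree at most $\delta g$.
\item Only $o(g)$ edges lie on a non-contractible closed walk of length at most $2L$.
\end{itemize}
Their cores inherit both properties. These cores have $O(g)$ edges and, by \eqref{eq:core}, total weight at least $M_g(z)e^{-o(g)}$ when counted with the variable $y$. We perform two surgeries on each of them.

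First, we subdivide $2L$ times each edge that lies on a non-contractible closed walk of length at most $2L$. We then fill each affected triangle with a fixed simple triangulated disc that has no shortcut between boundary vertices. A stack of sufficiently many rings of triangles, closed by a wheel, will do. Any closed walk is now homotopic to a walk on the subdivided old edges that is no longer. Hence all non-contractible cycles are longer than $2L$, and the triangulation is simple. We have added $o(g)$ edges, and the vertices of degree larger than $L$ still have total degree at most $\delta g+o(g)$.

Second, we treat these vertices one by one. We replace a vertex of current degree $k$ by a cycle of length $k$, join this cycle to the $k$ neighbours by a ring of $2k$ triangles, and triangulate its inside by a zigzag. Each neighbour gains one edge. In the end, the degrees of the remaining old vertices have at most doubled, and the new vertices have degree at most $8$. So all degrees are at most $2L$. The triangulation is still simple. Non-contractible cycles have not become shorter, as one sees by collapsing the new discs back to points.

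We have added $O(\delta g)$ edges in total. The original core can be recovered by marking $O(\delta g)$ edges, so the construction is at most $e^{O(\delta\log(1/\delta))g}$-to-one. The dual of the result is a $3$-connected cubic map in which every non-contractible cycle is longer than every face. By a theorem of Thomassen \cite{Thomassen}, the underlying graph then has genus exactly $g$, and this is its only embedding of genus $g$ up to reflection.

Finally, we put a network on each edge. The $3$-connected graph can be recovered as the only non-planar $3$-connected component. Therefore
\[ K_g(v)\ge M_g(z)\exp\bigl(-O(\delta\log(1/\delta))g\bigr), \]
and we let $\delta\to0$.
\end{proof}

\subsection{Extracting coefficients}

By Proposition~\ref{prop:series}, $P$ is a limit of convex functions of $\log v$. Its derivative $1/\theta$ is analytic, so it increases strictly from $2$ to $\infty$. Thus $\gamma(\theta)$ is well defined and increasing.

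Connected planar cubic multigraphs of excess $j$ have weight $\gamma(0)^{j+o(j)}$ \cite{KL}. Adding one as a new component gives
\begin{equation}\label{eq:pad}
\kappa(\ell+j,g)\ge\kappa(\ell,g)\,\gamma(0)^{j+o(j)}/(\ell+j).
\end{equation}

\begin{proof}[Proof of the first statement of Theorem~\ref{thm:cubic}]
By \eqref{eq:dlog}, the function $r\mapsto\min_v(P-r\log v)$ has derivative $\log\gamma(1/r)$. It tends to $0$ as $r\to2$, because $z/v\to1$ as $h\to0$. It is therefore equal to $\int_2^r\log\gamma(1/r')\,dr'$.

Let $\theta>0$. The upper bound is $\kappa(\ell,g)\le K_g(v)v^{-\ell}$ with $v=1/\gamma(\theta)$. For the lower bound, take $v'=1/\gamma(\theta')$ with $\theta'$ slightly larger than $\theta$. Since $P$ is differentiable, the sum $K_g(v')$ is dominated by terms of index $(1+o(1))g/\theta'$, which is less than $\ell$. We take the largest of these terms, apply \eqref{eq:pad}, and let $\theta'\to\theta$.

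Let $\theta=0$. The claim is that $\kappa(\ell,g)=g^{2g}\gamma(0)^{\ell+o(\ell)}$. The upper bound holds because $K_g(v)\le C_v^{g+1}g^{2g}$ for every $v<1/\gamma(0)$. The lower bound follows from \eqref{eq:free} and \eqref{eq:pad}.
\end{proof}

A \emph{lollipop} is a vertex of degree $3$ that carries a loop, and whose neighbour has degree $3$ and no loop. In the next lemma, probabilities are proportional to $1/|\Aut|$.

\begin{lem}\label{lem:kappa}
\begin{enumerate}
\item[(a)] We have $\kappa(\ell,g)\le C^{\ell+g}g^{2g}$.
\item[(b)] If $\ell_0\to\infty$ and $g/\ell_0\to\theta<1/2$, then $\kappa(\ell,g)\le\kappa(\ell_0,g)\,\gamma(\theta)^{\ell-\ell_0}e^{o(\ell+\ell_0)}$, uniformly in $\ell$.
\item[(c)] If $g/\ell\to\theta<1/2$, then the number of lollipops is within $\delta\ell$ of $3\ell/(2\gamma(\theta))$, except with probability $e^{-\Omega(\ell)}$.
\item[(d)] For any $g$, the probability of having at least $\delta\ell$ components is $e^{-\Omega(\ell\log\ell)}$.
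\end{enumerate}
\end{lem}

\begin{proof}
Statements (a) and (b) follow from $\kappa(\ell,g)\le K_g(v)v^{-\ell}$. For (b), take $v=1/\gamma(\theta)$, or $v$ slightly smaller when $\theta=0$, and use the estimate of $\kappa(\ell_0,g)$ just proved.

For (c), we use loop insertion, an operation also used by Kang and Missethan \cite{KM}. Subdividing an edge and attaching a lollipop to the new vertex raises $\ell$ by $1$, keeps the genus, and multiplies the weight by $1/2$. This is a bijection between graphs with a marked edge and graphs with a marked lollipop. It changes the number $J$ of lollipops by at most $3$. Iterating it $i=\lfloor\eta\ell\rfloor$ times gives
\[ \PP(J\ge j)\le\Bigl(\frac{3\ell}{2(j-3i)}\Bigr)^i\frac{\kappa(\ell-i,g)}{\kappa(\ell,g)},\qquad
\PP(J\le j)\le\Bigl(\frac{2(j+3i)}{3\ell}\Bigr)^i\frac{\kappa(\ell+i,g)}{\kappa(\ell,g)} . \]
For $j=3\ell/(2\gamma(\theta))\pm\delta\ell$ and $\eta$ small, the relevant bound is exponentially small by (b).

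For (d), such a graph has $i=\lceil\delta\ell/2\rceil$ components of excess at most $2/\delta$. These graphs thus have weight at most $(C_\delta^i/i!)\max_{\ell'\le\ell}\kappa(\ell',g)$, and we conclude by \eqref{eq:pad}.
\end{proof}

The same bijection shows that the mean number of lollipops in excess $\ell+1$ is
\[ \frac{3\ell\,\kappa(\ell,g)}{2\,\kappa(\ell+1,g)}. \]
Together with (c), this proves the second statement of Theorem~\ref{thm:cubic}.

\section{From cubic graphs to sparse graphs}\label{sec:sparse}

We now assume the hypotheses of Theorem~\ref{thm:main}. To the notation \eqref{eq:param} we add
\[ \eps=1-\tau,\qquad\sigma=\tau^*-\tau,\qquad x=\tau e^{-\tau},\qquad U=\tau-\tau^2/2,\qquad c=\ell-t . \]
A graph of $\cG(m)$ with $\ex=\ell$ has exactly $c$ tree components.

We collect some elementary facts. We have $d\tau^*/d\tau=-\eps\tau^*/(\tau(\tau^*-1))$ and $\tau\tau^*<1$. It follows that $\psi/\tau^*$ increases with $\eps$, and hence so does $\ell=(2s+\eps n)\psi/\tau^*$. As $\eps\to0$, we have $\sigma\sim2\eps$ and $\psi\sim\eps^2/3$. When $\tau=\tau(\ell)$ is bounded away from $0$,
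\begin{equation}\label{eq:orders}
c=w(1-\tau/2),\qquad \sigma\asymp\eps,\qquad u\asymp s+\eps n,\qquad \ell\asymp\eps^2u,\qquad \eps^3n=O(\ell).
\end{equation}
In particular $\lER\asymp s^3/n^2$, and $w\eps^3$ increases with $\ell$ for $\ell\ge t$.

Let $T(X)=\sum_{j\ge1}j^{j-1}X^j/j!$ count rooted trees, so that $T(x)=\tau$. Unrooted trees have series $T-T^2/2$. Graphs whose components are all unicyclic have series $(1-T)^{-1/2}e^{-T/2-T^2/4}$. Let $F_\tau$ be a random graph made of $c$ trees and any number of unicyclic components, in which a graph of order $j$ has probability proportional to $x^j/j!$. Let $W$ be its order.

Let $n!\,Z(\ell)$ be the number of graphs of $\cG(m)$ with $\ex=\ell$, and put $Z=\sum_\ell Z(\ell)$. Let $j!\,a_\ell(j)$ count the labelled graphs of order $j$, excess $\ell$ and genus at most $g$ whose components are all complex. Non-complex components are planar. So, for \emph{every} $\tau\in(0,1)$,
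\begin{equation}\label{eq:Z}
Z(\ell)\asymp B(\ell,\tau)\,\eps^{-2}\,\E\bigl[x^{n-W}a_\ell(n-W)\bigr],\qquad B(\ell,\tau):=\eps^{3/2}x^{-n}\frac{U^c}{c!}.
\end{equation}

To estimate $a_\ell$ we use the classical reduction to kernels \cite{JKLP,KL}. The $2$-core of the complex part is obtained by pruning all pendant trees. The \emph{kernel} is then obtained by suppressing the vertices of degree $2$. It has the same excess and the same genus as the complex part.

\begin{lem}\label{lem:upper}
For all $\ell\ge1$, $j$ and $\tau$,
\[ x^ja_\ell(j)\le C\eps^2\min\left\{\kappa(\ell,g)\Bigl(1+\frac1\eps\Bigr)^{3\ell},\ \Bigl(\frac\ell{e\psi\sigma}\Bigr)^\ell\right\}. \]
\end{lem}

\begin{proof}
Graphs with a kernel $K$ that has $k$ vertices and $q\ge2$ edges have a series dominated by $T^k(1-T)^{-q}/|\Aut K|$. The coefficients of $(1-T)^{-2}$ are $O(e^j)$, and $ex\le1$. Applying this to two of the $q$ factors gives
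\[ x^ja_\ell(j)\le C\eps^2\sum_K\frac{\tau^k\eps^{-q}}{|\Aut K|}. \]

Splitting vertices inside an embedding shows that $K$ arises by contracting edges in a cubic multigraph of genus at most $g$ with the same number of components. Each of the $3\ell$ edges is either contracted, with weight $1$, or kept, with weight $1/\eps$. This gives the first bound.

For the second bound we forget the genus and use a computation of de Panafieu \cite{dP}. At $X=x$, multigraphs of excess $\ell$ without tree components have weight
\[ \sum_k\frac{\tau^k(2k+2\ell-1)!!}{k!}\,[Y^{2k+2\ell}](e^Y-1-Y)^k
\le\frac{(2\ell-1)!!}{\sigma^{2\ell}}\left(1-\frac{2\tau(e^\sigma-1-\sigma)}{\sigma^2}\right)^{-\ell-1/2}. \]
Since $\tau e^\sigma=\tau^*$, the last bracket equals $2\psi/\sigma$. Removing the unicyclic components multiplies the weight by $\eps^{1/2}$, and $\eps\sigma/\psi$ is bounded.
\end{proof}

Lemma~\ref{lem:upper} and \eqref{eq:Z} give two upper bounds on $Z(\ell)$, up to a constant factor:
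\[ B(\ell,\tau)\,\kappa(\ell,g)(1+1/\eps)^{3\ell}\qquad\text{and}\qquad B(\ell,\tau)\bigl(\ell/(e\psi\sigma)\bigr)^\ell . \]
We call them the \emph{cubic bound} and the \emph{free bound}. If we impose a condition on the non-complex part, both bounds are multiplied by its probability for $F_\tau$. If we impose a condition on the cubic multigraph, the cubic bound is multiplied by its probability.

\begin{lem}\label{lem:rest}
Let $\ell\ge t$ and $\ell\to\infty$, with $\tau=\tau(\ell)$ bounded away from $0$. Fix $\delta>0$. Except with probability $e^{-\Omega(\ell)}$, we have $|W-w|\le\delta u$, and all components of $F_\tau$ have order less than $\delta u$.
\end{lem}

\begin{proof}
Differentiating the series shows that $W$ has mean $w+O(\eps^{-2})$ and variance $O(c/\eps+\eps^{-4})$. For small $|\eta|$, replacing $x$ by $xe^{\eta\eps^2}$ changes $\eps$ by a bounded factor. Hence
\[ \log\E\,e^{\eta\eps^2(W-\E W)}=O\bigl(\eta^2(c\eps^3+1)\bigr)=O(\eta^2\ell). \]
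As $\eps^2u\asymp\ell$, Chernoff's bound gives the first claim. Since $ex\le e^{-\eps^2/2}$, the expected number of components of order $j$ is $O\bigl((cj^{-5/2}+j^{-1})e^{-\eps^2j/2}\bigr)$. The second claim follows, because $cu^{-3/2}=O(1)$.
\end{proof}

\begin{lem}\label{lem:lower}
Keep the hypotheses of Lemma~\ref{lem:rest}.
\begin{enumerate}
\item[(a)] If $\eps\to0$, then $Z(\ell)$ is at least $e^{-o(\ell)}$ times the cubic bound.
\item[(b)] If $\ell\le2g-1$, then $Z(\ell)$ is at least $e^{-o(\ell)}$ times the free bound.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:Z} and Lemma~\ref{lem:rest}, it suffices to bound $x^ja_\ell(j)$ from below for $j\sim u$.

For (a), we have $j\sim3\ell/\eps^2$. Take cubic kernels and subdivide every edge at least twice, which gives simple graphs. Summing over the order $\nu$ of the $2$-core,
\[ a_\ell(j)\ge\kappa(\ell,g)\sum_\nu\binom{\nu-5\ell-1}{3\ell-1}\frac{\nu\,j^{j-\nu-1}}{(j-\nu)!}. \]
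Keep the $\Theta(1/\eps)$ terms with $3\ell\le\eps\nu\le3\ell+1$. In these, the binomial coefficient is $\eps^{1-3\ell}e^{3\ell+o(\ell)}$ and the fraction is $\eps^2e^{j-3\ell/2+o(\ell)}$. Also $x^j=e^{-j-3\ell/2+o(\ell)}$. Hence $x^ja_\ell(j)\ge\eps^{2-3\ell}\kappa(\ell,g)e^{-o(\ell)}$.

If $\eps\to0$, then (b) follows from (a) and \eqref{eq:free}, since $\psi\sigma\sim2\eps^3/3$. Otherwise $\ell\asymp n$. By the formula of Bender, Canfield and McKay \cite{BCM}, the number of connected graphs of order $j$ and excess $\ell\sim\psi j$ is $j!\,x^{-j}(\ell/(e\psi\sigma))^\ell e^{o(j)}$. All of them have genus at most $g$.
\end{proof}

\section{Locating the excess}\label{sec:excess}

We distinguish three cases. Along subsequences, they cover all possibilities.
\begin{itemize}
\item \textbf{High genus}: $g=\Omega(\lER)$ and $t\le2g-\Omega(n)$.
\item \textbf{Low genus}: $g\ll\lER$ and $t\le o(n)$.
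\item \textbf{Saturated}: $t=\Omega(n)$ and $t\ge2g-o(n)$.
\end{itemize}
This section deals with the first two. The third is treated in Section~\ref{sec:giant}.

\begin{prop}\label{prop:excess}
In high and low genus, $\lb\to\infty$ and $\ex(G)\sim\lb$. If $s\asymp n$, then $\lb=\Omega(n^{1/3})$, and $\PP(|\ex(G)-\lb|>\delta\lb)=e^{-\Omega(\lb)}$ for every $\delta>0$.
\end{prop}

\begin{proof}
We have $\gamma\ge\gamma(0)$ and $\lER\to\infty$. So \eqref{eq:lbar} gives $\eps(\lb)=\Omega(n^{-1/3})$, and $\lb=\Omega(s/n^{2/3})$.

The value $\ell=0$ is not covered by Lemma~\ref{lem:upper}. If $s\asymp n$, then $Z(0)$ is at most $n^{O(1)}$ times either bound for $\ell=1$, and this loss is harmless. If $s\ll n$, then graphs with $\ex=0$ are a vanishing fraction of the planar ones \cite{KL}. We may thus assume that $\ell\ge1$.

\emph{Two comparisons.} Let $\Psi(\ell)$ be the logarithm of $x^{-n}(eU/c)^c(\ell/(e\psi\sigma))^\ell$ at $\tau=\tau(\ell)$. We have
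\[ \frac{d\log x}{d\tau}=\frac\eps\tau,\qquad \frac{d\log U}{d\tau}=\frac\eps U,\qquad \frac{d(\psi\sigma)}{d\tau}=-\frac{\eps\sigma}\tau . \]
So the expression is stationary in $\tau$ at $\tau(\ell)$, and
\[ \Psi'(\ell)=\log\rho,\qquad \rho=\frac{u\tau}{w\sigma}=1+\frac{2m-n\tau^*}{w\sigma}. \]
Recall that $w\le n$, and note that $\sigma\le2(\tau^*-1)$. It follows that $\rho\ge1+\Omega(1)$ for $\ell\le(1-\delta)\lER$, and that $\rho\le1-\Omega(1)$ for $\ell\ge(1+\delta)\lER$.

The free bound at $\tau(\ell)$ is of order $e^{\Psi(\ell)}\eps^{3/2}(c+1)^{-1/2}$. In passing from $\ell_0$ to $\ell$, the last two factors grow at most polynomially in $\ell+\ell_0$. Hence, if Lemma~\ref{lem:lower}(b) applies at $\ell_0$, the free bound at $\tau(\ell)$ is at most
\begin{equation}\label{eq:compare}
Z(\ell_0)\exp\left(\int_{\ell_0}^\ell\log\rho+o(\ell+\ell_0)\right).
\end{equation}
The second comparison keeps $\tau$ fixed. With $c_0=\ell_0-t$, we have
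\begin{equation}\label{eq:fixed}
B(\ell,\tau)\le B(\ell_0,\tau)\,(U/c_0)^{\ell-\ell_0}\qquad\text{for all }\ell\ge t.
\end{equation}

\emph{High genus.} Let $\ell_0=\min(\lfloor\lER\rfloor,2g-1)$. Here $c_0\asymp n$. For $\ell\asymp\lER$ with $\ell_0\le\ell\le\lER$, we have $w\eps^3\asymp\lER\to\infty$. Thus $\lb\sim\ell_0$.

By \eqref{eq:compare}, the values $\ell\le(1-\delta)\ell_0$ have total probability $e^{-\Omega(\ell_0)}$. So do the values $\ell\ge(1+\delta)\ell_0$ if $\ell_0\sim\lER$. Otherwise $\ell_0=2g-1$, and we use the cubic bound at $\tau=\tau(\ell_0)$. Lemma~\ref{lem:kappa}(a), Lemma~\ref{lem:lower}(b) and \eqref{eq:fixed} give
\[ Z(\ell)/Z(\ell_0)\le C^\ell(c_0\eps^3)^{-(\ell-\ell_0)}\qquad\text{for }\ell\ge\ell_0. \]
As $c_0\eps^3\asymp g\to\infty$, this rules out $\ell\ge(1+\delta)\ell_0$.

\emph{Low genus.} At $\ell=\eta\lER$, with $\eta>0$ fixed, $w\eps^3\to\infty$ while $\gamma(g/\ell)$ stays bounded. Hence $\lb\ll\lER$. At $\lb$ we therefore have $\eps\ll s/n$ and $\gamma(g/\lb)=w\eps^3$. Since $U/c=\tau/w$, this means
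\begin{equation}\label{eq:saddle}
\gamma(g/\lb)\,U/(c\,\eps^3)\to1\qquad\text{at }\ell=\lb .
\end{equation}
Let $\theta=\lim g/\lb\le1/2$.

Suppose first that $\theta<1/2$. Let $\ell_0=\lceil\lb\rceil$, let $\eps_0=\eps(\ell_0)$, and use the cubic bound at $\eps=(1\pm\eta)\eps_0$. The logarithm of $x^{-n}U^{c_0}\eps^{-3\ell_0}$ has derivative
\[ \frac{\eps^2}\tau\Bigl(n-\frac{c_0}{1-\tau/2}\Bigr)-3\ell_0 \]
with respect to $\log\eps$. By \eqref{eq:orders}, this is $o(\ell_0)$ at $\eps_0$, and $O(\eta\ell_0)$ between $\eps_0$ and $(1\pm\eta)\eps_0$. Combining Lemma~\ref{lem:kappa}(b), Lemma~\ref{lem:lower}(a), \eqref{eq:fixed} and \eqref{eq:saddle}, we obtain
\[ Z(\ell)/Z(\ell_0)\le(1\pm\eta)^{-3(\ell-\ell_0)}\exp\bigl(O(\eta^2\ell_0)+o(\ell+\ell_0)\bigr). \]
We choose the sign of $\ell-\ell_0$, and $\eta$ much smaller than $\delta$. The values with $|\ell-\ell_0|\ge\delta\ell_0$ then have total probability $e^{-\Omega(\ell_0)}$.

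Suppose now that $\theta=1/2$. Then $\lb\sim2g$, and $c\eps^3\to\infty$ at $\lb$. Let $\ell_0=\lceil(2+\delta)g\rceil$, which exceeds $\lb$. With the cubic bound at $\tau(\ell_0)$, the same two lemmas and \eqref{eq:fixed} give
\[ Z(\ell)/Z(\ell_0)\le e^{o(\ell)}\bigl(C_\delta/(c_0\eps^3)\bigr)^{\ell-\ell_0}\qquad\text{for }\ell\ge\ell_0 . \]
This rules out $\ell\ge(2+2\delta)g$. The values $\ell\le(2-2\delta)g$ can occur only if $t\le(2-2\delta)g$. In that case they are ruled out by \eqref{eq:compare} with $\ell_0=\lfloor(2-\delta)g\rfloor$.
\end{proof}

\begin{prop}\label{prop:parts}
In high and low genus, the complex part of $G$ has order $(1+o(1))\bar u$ and has $o(\lb)$ components. Every other component has order $o(\bar u)$.
\end{prop}

\begin{proof}
Consider a value $\ell\sim\lb$ with $\ell\ge t$, and let $\tau=\tau(\ell)$, so that $u\sim\bar u$. In low genus, the cubic bound is at most $Ze^{o(\ell)}$ by Lemma~\ref{lem:lower}(a). In high genus, $\log\rho$ is bounded near $\lb$, so the free bound is at most $Ze^{o(\ell)}$ by \eqref{eq:compare}. The cubic bound is then at most $Ze^{O(\ell)}$ by \eqref{eq:free}. Lemma~\ref{lem:rest} now gives the claims on orders, and Lemma~\ref{lem:kappa}(d) gives the claim on the number of components.
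\end{proof}

\section{Moving bridges}\label{sec:bridges}

Adding an edge between two components does not change the genus. The use of this operation for double counting goes back to McDiarmid, Steger and Welsh \cite{MSW}. Since our number of edges is fixed, the double counting involves the ratio
\[ \Lambda=\Lambda(m)=|\cG(m+1)|/|\cG(m)| . \]
Deleting an arbitrary edge shows that $\Lambda\le\binom n2/(m+1)\le n$.

\subsection{There is only one giant}\label{sec:giant}

\begin{lem}\label{lem:pairs}
Let $b\ge1$, and let $Y$ be the number of pairs of vertices that lie in two distinct components, both of order at least $b$. Then $\E Y\le Cn^2/\sqrt b$. If $Y'$ counts only the pairs in complex components, and $A$ is the event that the complex part has order at most $u_0$, then $\E[Y'\mathbf 1_A]\le Cnu_0/\sqrt b$.
\end{lem}

\begin{proof}
Joining such a pair gives a graph of $\cG(m+1)$ with a marked bridge that has at least $b$ vertices on each side. In the second case, the bridge lies in a complex component and $A$ still holds. As $\Lambda\le n$, it suffices to show that a component of order $N$ has $O(N/\sqrt b)$ such bridges on average.

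Condition on the vertex sets of the components, and on the $2$-edge-connected pieces with their edges. This determines the genus and the excess of each component. In a component whose pieces have orders $n_i$, the bridges form a random tree on the pieces, with probability proportional to $\prod_in_i^{\deg i}$.

We use a theorem of Camarri and Pitman \cite{CP}. In such a tree, the number of pieces in the subtree spanned by $j+1$ independent uniform vertices has a simple law. It is that of the number of distinct pieces seen before the $j$-th repetition, when we draw the pieces of independent uniform vertices. Repetitions of pieces occur no later than repetitions of vertices, so the mean is $O(\sqrt{jN})$. For $j=\lceil N/b\rceil$, each of our bridges lies in this subtree with probability bounded away from $0$.
\end{proof}

\begin{proof}[Proof that $L_1\sim\bar u$ in high and low genus]
Let $\eps=\eps(\lb)$ and $b=k/\eps^2$, with $k$ a large constant. By Proposition~\ref{prop:parts} and \eqref{eq:orders}, the complex components of order less than $b$ contain $o(\lb\,b)=o(\bar u)$ vertices. Lemma~\ref{lem:pairs} with $u_0=2\bar u$ gives
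\[ \E[Y'\mathbf 1_A]\le Cn\eps\bar u/\sqrt k\le C\bar u^2/\sqrt k . \]
As $k$ is arbitrary, a single component contains all but $o(\bar u)$ vertices of the complex part. By Proposition~\ref{prop:parts}, it is the largest component of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in the saturated case]
At $\ell=t+\delta n$, the value $\gamma(g/\ell)$ is bounded and $w\eps^3\asymp n$. Thus $\lb\sim t$ and $\bar w=o(n)$. We must show that $G$ has $o(n)$ tree components and that $L_1\sim n$.

We first bound $|\cG(m)|$ from below. Let $\ell'=\min(t,2g-1)$, and take a Hamiltonian path. Add any $\ell'+1$ edges among its first $\lfloor n/4\rfloor$ vertices. Add the remaining $t-\ell'\le n+1$ edges among the other vertices in a fixed planar way. The result has genus at most $g$, and each graph arises at most $2^{m+1}$ times. Hence $|\cG(m)|\ge n!\,n^{2g-o(n)}$.

On the other hand, take Lemma~\ref{lem:upper} at $\tau=1/2$ together with Lemma~\ref{lem:kappa}(a). They show that at most $j!\,C^nn^{2g}$ graphs of order $j\le n$ have at most $m$ edges and genus at most $g$. A graph with $\delta n$ components has $i=\lceil\delta n/2\rceil$ components of order at most $2/\delta$. So there are at most $n!\,C_\delta^nn^{2g}/i!$ such graphs, which is negligible.

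Thus $G$ has $o(n)$ components, and $\ex(G)\sim t$. For fixed $b$, the components of order less than $b$ contain $o(n)$ vertices. Lemma~\ref{lem:pairs} with $b$ large then gives $L_1\sim n$.
\end{proof}

\subsection{What remains outside the giant}

Let $f=n-L_1$. If $\bar w\asymp n$, then $f\sim\bar w$ follows from $L_1\sim\bar u$. This covers the high genus case. For the rest of this subsection we are in low genus with $\bar w\ll n$. Then $\bar u\sim n$ and $\lb=\Omega(n^{1/3})$, so events of probability $e^{-\Omega(\lb)}$ can be ignored in expectations. Everything we prove also applies with $m+O(1)$ in place of $m$.

Write $\eps=\eps(\lb)$, and note that $\eps\sim\sqrt{3\lb/n}$. We need some information on the kernel. The cubic bound corresponds to the following random construction. Take a random cubic multigraph. Independently for each edge, contract it with probability $\eps/(1+\eps)$, and otherwise give it a geometric number of subdividing vertices, with mean $\tau/\eps$. By Lemma~\ref{lem:lower}(a), an event of probability $e^{-\Omega(\ell)}$ in this construction also has probability $e^{-\Omega(\ell)}$ for $G$. Hence the following hold, each within any fixed relative error except with probability $e^{-\Omega(\lb)}$.
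\begin{enumerate}
\item[(K1)] The kernel has $(3+o(1))\lb$ edges, and only $o(\lb)$ of them are not subdivided.
\item[(K2)] The $2$-core of the complex part has order $\nu\sim3\lb/\eps$. In particular $\nu\ll n$.
\item[(K3)] If $g/\lb\to\theta<1/2$, the kernel has $J\sim3\lb/(2\gamma(\theta))$ lollipops.
\end{enumerate}
For (K3), we use Lemma~\ref{lem:kappa}(c) and the fact that one contraction affects $O(1)$ lollipops.

Given the $2$-core and the vertex set of the complex part, the pendant trees form a uniform forest with $\nu\ll n$ roots. Let $N_i$ be the number of bridges of $G$ that cut off a tree of order $i$. By Cayley's formula, for fixed $i$,
\begin{equation}\label{eq:borel}
\E N_i\sim n\,\frac{i^{i-1}e^{-i}}{i!},\qquad\text{where}\quad\sum_{i\ge1}\frac{i^{i-1}e^{-i}}{i!}=1,\qquad\sum_{i\ge1}\frac{i^{i-2}e^{-i}}{i!}=\frac12 .
\end{equation}

\begin{lem}\label{lem:fragment}
We have $\Lambda=\bar w+o(\bar w+\lb)$ and $\E f\le2\Lambda$. If moreover $\Lambda\to\infty$ and $\Lambda(m-i)\sim\Lambda$ for every fixed $i$, then $f\sim\Lambda$.
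\end{lem}

\begin{proof}
At least $f\cdot\max(n/2,n-f)$ pairs of vertices lie in distinct components, and a graph has fewer than $n$ bridges. Hence
\begin{equation}\label{eq:frag}
\E f\le2\Lambda,\qquad\E[f\,\mathbf 1_{f\le\delta n}]\le\Lambda/(1-\delta).
\end{equation}
Let $X_i$ be the number of tree components of order $i$. Joining such a tree to another vertex gives the exact relation $i(n-i)\,\E X_i=\Lambda\,\E N_i$, where the last expectation is taken in $\cG(m+1)$. At most $f/j+1$ trees have order larger than $j$. By \eqref{eq:borel} and \eqref{eq:frag}, the mean number of trees is therefore $(1/2+o(1))\Lambda+O(1)$. By Proposition~\ref{prop:excess}, it is also $\lb-t+o(\lb)$, and $\lb-t\sim\bar w/2$. This proves the first statement.

For the last statement, let $p_m(k)$ be the probability that $f\le k$. Fix $\delta,\delta'>0$. By \eqref{eq:borel} and Markov's inequality, there is a $j$ with the following property. With probability at least $1-\delta'$, the largest component has $(1-\delta)n$ bridges that cut off a tree of order at most $j$. Deleting one of them increases $f$ by at most $j$. If $f\le k$ initially, the deletion can be undone in at most $(k+j)n$ ways. Thus
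\[ \bigl(p_m(k)-\delta'\bigr)(1-\delta)\,\Lambda(m-1)\le p_{m-1}(k+j)\,(k+j). \]
For $k\le(1-3\delta)\Lambda+O(1)$, this gives $p_m(k)\le(1-\delta)p_{m-1}(k+j)+\delta'$. Iterating a large fixed number of times, we get $\limsup p_m\bigl((1-3\delta)\Lambda\bigr)\le\delta'/\delta$. As $\delta'$ is arbitrary, $f\ge(1-3\delta)\Lambda$ a.a.s. We also know that $f=o(n)$, so the second bound in \eqref{eq:frag} gives $f\sim\Lambda$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
If $\bar w\ll\lb$, then $\E f\le2\Lambda=o(\lb)$. Otherwise $\Lambda\sim\bar w\to\infty$. Changing $m$ by $O(1)$ changes $\lb$ and $\bar w$ by a factor $1+o(1)$. So Lemma~\ref{lem:fragment} gives $f\sim\bar w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:after}]
At $\ell=(1+\delta)t$, we have $w\eps^3\asymp t^{5/2}/n^{3/2}\to\infty$. Thus $\lb\sim t$ and $\eps\sim\sqrt{3t/n}$. We are in low genus with $\bar w\ll n$. By Lemma~\ref{lem:fragment}, it suffices to prove that $\Lambda\sim\gamma(\theta)/\eps^3$, which tends to infinity.

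Call a lollipop of the kernel \emph{short} if its loop is subdivided exactly twice and its stem is not subdivided. In the $2$-core it is a triangle $a_1a_2a_3$, attached by an edge $a_0a_1$ to a vertex $a_0$ with two other neighbours $b$ and $b'$. There are four ways to assign these names. Delete $a_1a_3$ and $a_0b$, and add $a_3b$, keeping all pendant trees in place. This removes one edge in total and preserves the genus.

In the new $2$-core we obtain a directed path $b'a_0a_1a_2a_3b$ whose four inner vertices have degree $2$. Every such path with $b\ne b'$ in a complex component arises exactly once. There are $2\nu-O(\lb)$ of them. Hence, with $S$ the number of short lollipops in a uniform graph of $\cG(m+1)$,
\[ 4\Lambda\,\E S\sim2\cdot3\lb/\eps . \]

To compute $\E S$, condition on the kernel, on $\nu$, and on which members of each class of parallel edges are not subdivided. The graph is simple exactly when each loop is subdivided at least twice and each remaining parallel edge at least once. By (K1), the subdividing vertices beyond these minima form a uniform composition of $\nu-O(\lb)$ into $(3+o(1))\lb$ non-negative parts. By (K2), two given parts both vanish with probability $(1+o(1))\eps^2$. So (K3) gives $\E S\sim3\lb\,\eps^2/(2\gamma(\theta))$, and $\Lambda\sim\gamma(\theta)/\eps^3$.
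\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:regimes}]
In (i), we have $u\sim2s+\eps n$, $\ell\sim\eps^2u/3$ and $\lER\sim16s^3/(3n^2)$. Section~\ref{sec:excess} shows that $\lb=\min(\lER,2g)+o(\lER)$. It remains to substitute $u=\beta s$ and $\eps=(\beta-2)s/n$.

In (ii), we similarly have $\lb=\min(\lER,\max(2g,t))+o(n)$. Since $\lER-t\asymp n$, we get $\bar w\ll n$ exactly when $t\ge2g-o(n)$.

In (iii), we have $u\sim n$ and $w\sim2(\ell-t)$ near $\lb$. The equation for $\lb$ becomes
\[ \gamma(g/\lb)\sim2(\lb-t)(3\lb/n)^{3/2}. \]
If $g=O(n^{3/5})$ and $|t|=O(n^{3/5})$, then $\lb$ and $\lb-t$ are both of order $n^{3/5}$. Let $g\ll n^{3/5}$. Then either $t\ll-n^{3/5}$ and $\bar w\sim2|t|$, or $\lb=\Omega(n^{3/5})$ and $g/\lb\to0$. In both cases the asymptotics do not depend on $g$. Finally, let $g\gg n^{3/5}$. For $t\le(2-\delta)g$, the equation gives $\lb=2g+o(2g-t)$. The range $t\ge(2+\delta)g$ is Theorem~\ref{thm:after}.
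\end{proof}

\section{Closing comments}

Theorem~\ref{thm:main} gives $L_1$ and $\ex(G)$ to first order in all the cases it covers. For the vertices outside the giant component, it leaves two gaps. When $t\sim2g\gg n^{3/5}$, and in the saturated case, we only prove that there are $o(t)$ of them.

The first gap reflects a feature of the enumeration. As $g/\ell$ approaches $1/2$, Theorem~\ref{thm:cubic} gives roughly $(6\ell/e)^\ell$ cubic graphs, which is the number of cubic maps. By \eqref{eq:free}, there are only about $(3\ell/2e)^\ell$ cubic graphs in all. The ratio $4^\ell$ is the number of rotation systems of a cubic graph. So graphs pass from few embeddings of genus at most $g$ to very many within the window $\ell=2g+o(g)$. To find the exact width of the second phase transition, one would have to count cubic graphs inside this window.

Orientability is essential only in Theorem~\ref{thm:BL}. An analogue of that theorem for non-orientable triangulations should lead to the same phase diagram, with $2g$ replaced by the Euler genus and with a new function $\gamma$.

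\end{document}
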